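\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Cone{\operatorname{Cone}}
\newcommand\Inj{\operatorname{Inj}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\proj{\operatorname{proj}}
\newcommand\Qcoh{\operatorname{Qcoh}}
\newcommand\id{\operatorname{id}}
\newcommand\op{^{\mathrm{op}}}

\begin{document}

\title{On convergent weight structures and Morita theory for homotopy categories of injectives and projectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
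\maketitle

\begin{abstract}
We prove that two rings are derived equivalent whenever their unbounded homotopy categories of injective modules, or of projective modules, are equivalent as triangulated categories. The rings are arbitrary, and no enhancement is used. More precisely, every such equivalence moves complexes by a bounded number of degrees. Hence it respects bounded, acyclic and totally acyclic complexes, and it descends to the derived categories. The injective statement also holds for quasi-coherent sheaves on quasi-compact schemes with affine diagonal. These results follow from a uniqueness theorem: up to finite distance, a triangulated category has at most one weight structure that is \emph{convergent} and \emph{detectable}.
\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this paper is derived Morita theory for the categories $K(\Inj R)$ and $K(\Proj R)$. These are the homotopy categories of all complexes of injective, respectively projective, modules over a ring $R$.

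By a theorem of Rickard \cite{Ri1}, the usual versions of the derived category of a ring all lead to the same notion of derived equivalence. Canonaco, Neeman and Stellari \cite{CNS1} strengthened this result and extended it to schemes. They showed that an equivalence between two such categories restricts to the smaller standard subcategories (with one exception, recalled below).

All the categories on these lists lie inside the derived category $D(R)$. In contrast, $K(\Inj R)$ and $K(\Proj R)$, also known as the coderived and the contraderived category \cite{Be}, have $D(R)$ as a Verdier quotient. They also contain acyclic complexes, which cohomology does not see. So one has to ask whether an equivalence
$$K(\Inj R)\simeq K(\Inj S)\qquad\text{or}\qquad K(\Proj R)\simeq K(\Proj S)$$
must respect acyclic complexes, and whether it forces $R$ and $S$ to be derived equivalent. For rings with infinitely many objects, acyclic complexes need not be respected; Koszul duality gives an example (see Remark \ref{rsharp}(2)).

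The known approach passes to compact objects. For noetherian rings, and more generally for coherent ones, the compact objects of $K(\Inj R)$ form the bounded derived category of finitely presented modules \cite{Kr1,Sto}. The compact objects of $K(\Proj R)$ are anti-equivalent to $K^{-,b}(\proj R\op)$; see \cite{Jo,Ne2}. One then has to recognize the perfect complexes inside these small categories; see \cite{Kr2,Ne4} and \cite[\S3]{JKS}. This gives a derived equivalence for coherent rings.

For general rings this approach meets two obstacles. Firstly, recognizing the perfect complexes is exactly the exceptional case of \cite{CNS1}. It is treated there under coherence or under an additional vanishing condition, and the same hypotheses appear in \cite[Theorem A]{CNS2}. Secondly, compact objects control an equivalence only on the localizing subcategory they generate, and $K(\Proj R)$ need not be compactly generated \cite{Ne2}. As far as we know, the question above has remained open in general.

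We answer it positively for all rings, without describing the compact objects of these homotopy categories. Theorem \ref{tmain} says that for every exact equivalence $F$ as above there is an integer $a$ with the following property. Up to homotopy equivalence, $F$ sends complexes concentrated in degrees $\ge 0$ to complexes concentrated in degrees $\ge -a$, and complexes in degrees $\le 0$ to complexes in degrees $\le a$. Consequently, $F$ induces equivalences of the derived categories, of the categories of acyclic complexes, and of the categories of totally acyclic complexes. The injective version holds for a class of Grothendieck categories that includes $\Qcoh X$ for every quasi-compact scheme $X$ with affine diagonal.

The proof uses weight structures, introduced by Bondarko \cite{Bo} and Pauksztello \cite{Pa}. Its main tool is the class of sequences of objects whose product is also their coproduct. Every equivalence preserves this class. Comparing sums with products in order to control boundedness is a familiar device (cf.\ \cite{Ri2}), and in our setting it easily bounds the images of injective objects from one side. The main point is to pass from these objects to complexes of infinite length. For this we show, by an Eilenberg swindle, that such a complex is determined by its stupid truncations in a way that every equivalence respects. The resulting Corollary \ref{cuniq}(3) is a weight structure analogue of Neeman's preferred equivalence class of $t$-structures.

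The paper is arranged as follows. In \S\ref{sprel} we fix notation and list the facts on weight structures that we need. In \S\ref{sconv} we prove the abstract boundedness theorem; it applies to certain adjoint pairs as well as to equivalences. In \S\ref{shom} we verify its assumptions for homotopy categories, deduce the main theorem, and discuss its limits.

\section{Preliminaries}\label{sprel}

Our conventions are collected in \S\ref{snot}, and \S\ref{sws} recalls weight structures. Nothing in this section is new.

\subsection{Notation and conventions}\label{snot}

\begin{itemize}
\item Rings are associative and unital, and modules are right modules.

\item The letters $\cC$ and $\cD$ denote triangulated categories. In \S\ref{sconv} they are assumed to have countable products. We do not assume that they have coproducts.

\item We write $X\perp Y$ if $\Hom(X,Y)=0$, and use the same notation for classes of objects.

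\item A product of distinguished triangles is distinguished, and an adjoint of an exact functor is exact; see \cite[Proposition 1.2.1 and Lemma 5.3.6]{Ne1}.

\item For an additive category $B$, we write $K(B)$ for the homotopy category of unbounded cohomological complexes over $B$. The subcategories $K^b(B)$, $K^+(B)$ and $K^-(B)$ are taken to be closed under isomorphisms.

\item A complex $X$ of injectives is \emph{totally acyclic} if it is acyclic and $\Hom(E,X)$ is acyclic for every injective $E$. The definition for complexes of projectives is dual.
\end{itemize}

\subsection{Recollections on weight structures}\label{sws}

We use the homological convention, as in \cite{BS}.

\begin{defi}
1. A \emph{weight structure} $w$ on $\cC$ is a pair of retraction-closed classes of objects $\cC_{w\le 0}$ and $\cC_{w\ge 0}$. Put $\cC_{w\le n}=\cC_{w\le 0}[n]$ and $\cC_{w\ge n}=\cC_{w\ge 0}[n]$. One requires that
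$$\cC_{w\le 0}\subset\cC_{w\le 1},\qquad \cC_{w\ge 1}\subset \cC_{w\ge 0},\qquad \cC_{w\le 0}\perp\cC_{w\ge 1},$$
and that for every object $X$ and every $n$ there is a distinguished triangle
$$w_{\le n}X\to X\to w_{\ge n+1}X\to (w_{\le n}X)[1]$$
with $w_{\le n}X\in\cC_{w\le n}$ and $w_{\ge n+1}X\in\cC_{w\ge n+1}$.

We set $\cC_{[m,n]}=\cC_{w\ge m}\cap\cC_{w\le n}$ and $\cC_{w=n}=\cC_{[n,n]}$. The class $\cC_{w=0}$ is the \emph{heart} of $w$.

2. Let $v$ be a weight structure on $\cD$. An exact functor $F:\cC\to\cD$ is \emph{weight-bounded} if there is $a\ge 0$ such that $F(\cC_{w\le 0})\subset\cD_{v\le a}$ and $F(\cC_{w\ge 0})\subset\cD_{v\ge -a}$.
\end{defi}

The following facts are due to Bondarko \cite{Bo}. In the present convention they are contained in Proposition 1.2.4 and Remark 1.2.3(1) of \cite{BS}; for part 4 see also \cite{Sch}.

\begin{pr}\label{pbasic}
Let $w$ be a weight structure on $\cC$.

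1. An object $Y$ lies in $\cC_{w\ge 1}$ if and only if $\cC_{w\le 0}\perp Y$. An object $X$ lies in $\cC_{w\le 0}$ if and only if $X\perp\cC_{w\ge 1}$. In particular, both classes are closed under extensions.

2. The class $\cC_{[m,n]}$ is the extension-closure of $\bigcup_{m\le i\le n}\cC_{w=i}$.

3. For any choice of the objects $w_{\le n}X$ there are morphisms $w_{\le n-1}X\to w_{\le n}X$ that commute with the morphisms to $X$ and have cones in $\cC_{w=n}$. If $X\in\cC_{w\ge 0}$, then $w_{\le 0}X\in\cC_{w=0}$.

4. For an additive category $B$, the category $K(B)$ has the \emph{stupid} weight structure $w$. Here $K(B)_{w\le 0}$ (resp.\ $K(B)_{w\ge 0}$) consists of the complexes homotopy equivalent to complexes concentrated in degrees $\ge 0$ (resp.\ $\le 0$). The heart of $w$ consists of the retracts of objects of $B$.
\end{pr}

\section{On convergent weight structures}\label{sconv}

In \S\ref{snull} we introduce null sequences and show that the limits they define are unique. In \S\ref{sheart} this gives a criterion for one-sided weight-exactness. In \S\ref{sauto} we prove that boundedness is automatic under a finiteness assumption.

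\subsection{Null sequences and limits}\label{snull}

For a sequence of objects $(X_n)_{n\ge 0}$, let $\pi_n:\prod_m X_m\to X_n$ be the projections. Let $\iota_n:X_n\to\prod_m X_m$ be the morphism with $\pi_n\iota_n=\id$ and $\pi_m\iota_n=0$ for $m\ne n$.

\begin{defi}
1. The sequence $(X_n)$ is \emph{null} if the morphisms $\iota_n$ make $\prod X_n$ a coproduct of the $X_n$.

2. A \emph{limit} of a diagram $Y_0\to Y_1\to\cdots$ is an object $Y$ together with compatible morphisms $Y_n\to Y$ whose cones form a null sequence.
\end{defi}

Suppose that an exact functor respects countable products, as well as those countable coproducts that exist in its source. Then it respects null sequences, and hence limits.

\begin{lem}\label{lnull}
1. Let $X_n\to Y_n\to Z_n\to X_n[1]$ be distinguished triangles. If $(X_n)$ and $(Y_n)$ are null, then so is $(Z_n)$.

2. Let $(P_n)$ be null, put $P=\prod P_n$, and let $t_n:P_n\to P_{n+1}$ be any morphisms. Define $s:P\to P$ by $s\iota_n=\iota_{n+1}t_n$. Then $\id_P-s$ is invertible.

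3. If the constant sequence $(C,C,\dots)$ is null, then $C=0$.
\end{lem}

\begin{proof}
1. The $\iota_n$ give a morphism from the $n$th triangle to the product triangle. So for every object $T$, the long exact $\Hom(-,T)$-sequence of the product triangle maps to the product of the long exact sequences of the given triangles. This map is bijective on the terms coming from $(X_n)$ and $(Y_n)$. The five lemma finishes the proof.

2. Since $P$ is both a product and a coproduct, an endomorphism $u$ of $P$ is the same thing as an arbitrary matrix $(\pi_m u\iota_n)$. Define $u$ by
$$\pi_m u\iota_n=\begin{cases} t_{m-1}\cdots t_n & \text{if } m>n,\\ \id & \text{if } m=n,\\ 0 & \text{if } m<n.\end{cases}$$
The formula $s\iota_n=\iota_{n+1}t_n$ shows that $u(\id-s)$ has the identity matrix. Composing with each $\iota_n$, we see that $\pi_0s=0$ and $\pi_m s=t_{m-1}\pi_{m-1}$ for $m>0$. These formulas show that $(\id-s)u$ has the identity matrix too.

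3. Take $P_n=C$ and $t_n=\id_C$ in part 2. Let $\nabla:P\to C$ be the morphism with $\nabla\iota_n=\id_C$ for all $n$. Then $\nabla(\id-s)=0$. Hence $\nabla=0$, and so $\id_C=0$.
\end{proof}

\begin{pr}\label{plim}
Any two limits of a diagram $Y_0\to Y_1\to\cdots$ are isomorphic.
\end{pr}

\begin{proof}
Let $(Y,a_n)$ and $(Z,b_n)$ be two limits. Choose distinguished triangles
$$Y_n\xrightarrow{a_n}Y\to P_n\to Y_n[1].$$
Complete $Y_n\to Y_{n+1}$ and $\id_Y$ to morphisms of triangles, with third components $t_n:P_n\to P_{n+1}$. For $T=\Hom(-,Z)$ we get an exact sequence
$$\prod_n T(P_n)\xrightarrow{\alpha}\prod_n T(Y)\xrightarrow{\beta}\prod_n T(Y_n)\xrightarrow{\gamma}\prod_n T(P_n[-1]).$$
Each term carries the endomorphism $\partial(x_n)=(x_n-x_{n+1}\circ\tau_n)$, where $\tau_n$ is the corresponding transition morphism. These endomorphisms commute with $\alpha$, $\beta$ and $\gamma$. Since $(P_n)$ is null, the outer terms are $T(P)$ and $T(P[-1])$, and on them $\partial$ is induced by $\id-s$. Thus $\partial$ is bijective on the outer terms, by Lemma \ref{lnull}(2).

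The element $b=(b_n)$ satisfies $\partial b=0$. Hence $\gamma b=0$, and $b=\beta x$ for some $x$. Since $\beta\partial x=0$, we have $\partial x=\alpha\partial p$ for some $p$. The element $x-\alpha p$ is killed by $\partial$, so it is a constant sequence with some value $\varphi:Y\to Z$. It also maps to $b$. Therefore $\varphi a_n=b_n$ for all $n$.

The octahedral axiom now gives distinguished triangles
$$P_n\to\Cone(b_n)\to\Cone(\varphi)\to P_n[1].$$
By Lemma \ref{lnull}(1), the constant sequence with value $\Cone(\varphi)$ is null. By Lemma \ref{lnull}(3), $\varphi$ is an isomorphism.
\end{proof}

\subsection{Checking weight-exactness on the heart}\label{sheart}

\begin{defi}\label{dconv}
A weight structure $w$ on $\cC$ is \emph{convergent} if it satisfies the following two conditions.

(C1) Every sequence $(X_n)$ with $X_n\in\cC_{w\ge n}$ for all $n$ is null. The same holds for every sequence with $X_n\in\cC_{w\le -n}$ for all $n$.

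(C2) Let $Z_0\to Z_1\to\cdots$ be a diagram with $Z_0\in\cC_{w\ge 0}$ and $\Cone(Z_{n-1}\to Z_n)\in\cC_{w\ge n}$ for all $n\ge1$. Then there are an object $Z$ and compatible morphisms $Z_n\to Z$ with cones in $\cC_{w\ge n+1}$.
\end{defi}

\begin{pr}\label{pheart}
Let $w$ and $v$ be convergent weight structures on $\cC$ and $\cD$. Let $G:\cD\to\cC$ be an exact functor that respects null sequences. If $G(\cD_{v=0})\subset\cC_{w\ge 0}$, then $G(\cD_{v\ge 0})\subset\cC_{w\ge 0}$.
\end{pr}

\begin{proof}
Let $Y\in\cD_{v\ge 0}$, and put $Y_n=v_{\le n}Y$ for $n\ge 0$. By Proposition \ref{pbasic}(3), these objects form a diagram $Y_0\to Y_1\to\cdots$ over $Y$ with $Y_0\in\cD_{v=0}$ and $\Cone(Y_{n-1}\to Y_n)\in\cD_{v=n}$. The cone of $Y_n\to Y$ lies in $\cD_{v\ge n+1}$. So (C1) shows that $Y$ is a limit of this diagram, and hence $G(Y)$ is a limit of the $G(Y_n)$.

By our assumption on $G$, the diagram formed by the $G(Y_n)$ satisfies the hypothesis of (C2). The object $Z$ provided by (C2) is a second limit of this diagram, by (C1). It is an extension of an object of $\cC_{w\ge 1}$ by $G(Y_0)$, so it lies in $\cC_{w\ge 0}$. By Proposition \ref{plim}, $G(Y)\cong Z$.
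\end{proof}

\begin{rema}
1. This criterion is a counterpart of \cite[Theorem 2.2.1(4)]{BS}. There weight-exactness is checked on a generating subclass of the heart, and the non-negative halves of the weight structures are closed under coproducts. We make no such assumption, and we do not assume that the heart generates $\cD$.

2. Completeness of unbounded weight structures on stable $\infty$-categories is studied in \cite{NP}. Condition (C2) is in the same spirit, but it refers only to the triangulated structure.
\end{rema}

\subsection{Automatic boundedness}\label{sauto}

\begin{defi}\label{ddet}
A weight structure $v$ on $\cD$ is \emph{detectable} if there are an integer $b\ge 0$ and an additive functor $h$ (covariant or contravariant) from $\cD$ to abelian groups such that the following conditions hold.

(D1) For every null sequence $(X_n)$ we have $h(X_n)=0$ for almost all $n$.

(D2) If $h(X[i])=0$ for all $i<0$, then $X\perp\cD_{v=j}$ for all $j>b$.
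\end{defi}

Condition (D2) only concerns morphisms into shifts of the heart. It does not say that $X$ has bounded above weights, and $h$ may vanish on all shifts of a non-zero object.

\begin{theo}\label{tauto}
Let $w$ and $v$ be convergent weight structures on $\cC$ and $\cD$, and assume that $v$ is detectable. Let $F:\cC\to\cD$ be an exact functor with a right adjoint $G$. Assume that $F$ respects countable products, and that $G$ respects the countable coproducts existing in $\cD$.

Then there is $a\ge 0$ such that
$$G(\cD_{v\ge 0})\subset\cC_{w\ge -a}\qquad\text{and}\qquad F(\cC_{w\le 0})\subset\cD_{v\le a}.$$
\end{theo}

\begin{proof}
A left adjoint respects coproducts, and a right adjoint respects products. So both $F$ and $G$ respect null sequences. Fix $h$ and $b$ as in Definition \ref{ddet}.

We claim that there is $c\ge 0$ such that
$$h(F(X)[i])=0\qquad\text{for all } X\in\cC_{w\le 0}\text{ and all } i<-c.$$
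Otherwise, for each $n\ge 0$ there are $X_n\in\cC_{w\le 0}$ and $i_n<-n$ with $h(F(X_n)[i_n])\ne 0$. Since $X_n[i_n]\in\cC_{w\le -n}$, these objects form a null sequence by (C1). Their images under $F$ form a null sequence too, and this contradicts (D1).

Put $a=b+c$, and let $X\in\cC_{w\le 0}$. Applying (D2) to $F(X)[-c]$, we get $F(X)\perp\cD_{v=a+1}$. By adjunction, $X\perp G(E)[a+1]$ for every $E\in\cD_{v=0}$. Since $X$ is an arbitrary object of $\cC_{w\le0}$, Proposition \ref{pbasic}(1) gives $G(E)[a]\in\cC_{w\ge 0}$. Proposition \ref{pheart}, applied to the functor $G(-)[a]$, now yields the first inclusion.

Finally, let $X\in\cC_{w\le 0}$ and $Y\in\cD_{v\ge a+1}$. Then $G(Y)\in\cC_{w\ge 1}$, so $F(X)\perp Y$. By Proposition \ref{pbasic}(1), $F(X)\in\cD_{v\le a}$.
\end{proof}

\begin{coro}\label{cuniq}
Let $w$ and $v$ be convergent and detectable weight structures on $\cC$ and $\cD$.

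1. Suppose that an exact functor $F:\cC\to\cD$ fits into a chain of adjunctions $L_2\dashv L_1\dashv F\dashv G_1\dashv G_2$. Then $F$ is weight-bounded.

2. Every exact equivalence $\cC\to\cD$ is weight-bounded.

3. If $\cC=\cD$, then there is $a\ge0$ with $\cC_{v\ge a}\subset\cC_{w\ge 0}\subset\cC_{v\ge -a}$.
\end{coro}

\begin{proof}
1. The functors $L_1$, $F$ and $G_1$ have adjoints on both sides, so they respect products and coproducts. Theorem \ref{tauto} for the pair $(F,G_1)$ bounds $F(\cC_{w\le 0})$. The same theorem for the pair $(L_1,F)$ bounds $F(\cC_{w\ge 0})$.

2. This is a special case of part 1.

3. Apply part 2 to the identity functor in both directions.
\end{proof}

\section{On equivalences of homotopy categories}\label{shom}

In \S\ref{sver} we check that the relevant stupid weight structures are convergent and detectable. The main theorem is proved in \S\ref{smain}, and \S\ref{scomm} contains examples and comments.

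\subsection{Properties of stupid weight structures}\label{sver}

\begin{pr}\label{pstup}
Let $B$ be an additive category with countable products. Then $K(B)$ has countable products, and its stupid weight structure is convergent.
\end{pr}

\begin{proof}
Termwise products of complexes are products in $K(B)$.

To check (C1), we may replace each $X_n$ by a homotopy equivalent complex. So we may assume that $X_n$ is concentrated in degrees $\le -n$ for all $n$, or in degrees $\ge n$ for all $n$. Then in each degree only finitely many of the $X_n$ have a non-zero term. Hence their termwise product is also their termwise coproduct, and so it is a coproduct in $K(B)$.

To check (C2), represent $Z_0$ by a complex concentrated in degrees $\le 0$. Represent the cone of $Z_{n-1}\to Z_n$ by a complex $Q_n$ concentrated in degrees $\le -n$. Inductively, replace $Z_n$ by the standard cone of a chain map representing $Q_n[-1]\to Z_{n-1}$. We obtain an isomorphic diagram in which $Z_{n-1}\to Z_n$ is a termwise split inclusion with quotient $Q_n$.

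In each degree this diagram stabilizes, so its union $Z$ is a complex over $B$. The inclusion $Z_n\to Z$ is termwise split. Its cone is therefore homotopy equivalent to $Z/Z_n$, which is concentrated in degrees $\le -n-1$.
\end{proof}

\begin{defi}\label{dadm}
A Grothendieck abelian category $\cA$ is \emph{admissible} if there are an integer $b\ge0$ and a bounded complex $U$ over $\cA$ that is compact in $D(\cA)$, such that the following conditions hold for every complex $X$.

(a) If $H^i(X)=0$ for all $i\ge -b$, then $\Hom_{D(\cA)}(U,X)=0$.

(b) If $\Hom_{D(\cA)}(U,X[i])=0$ for all $i<0$, then $H^i(X)=0$ for all $i<-b$.
\end{defi}

\begin{pr}\label{pdet}
1. The category of modules over any ring is admissible. So is $\Qcoh X$ for any quasi-compact scheme $X$ with affine diagonal.

2. If $\cA$ is admissible, then the stupid weight structure on $K(\Inj\cA)$ is convergent and detectable.

3. For any ring $R$, the stupid weight structure on $K((\Proj R)\op)=K(\Proj R)\op$ is convergent and detectable.
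\end{pr}

\begin{proof}
1. For a ring $R$, take $U=R$ and $b=0$. For a scheme $X$ we use the following known results.
\begin{itemize}
\item The natural functor $D(\Qcoh X)\to D_{\mathrm{qc}}(X)$ is an equivalence \cite[Tag 08DB]{St}.
\item The category $D_{\mathrm{qc}}(X)$ has a compact generator $U$, which is a perfect complex \cite{BV}. In particular, $U$ has bounded cohomology.
\item There is a finite interval such that $U$ has no non-zero morphisms to objects of $D_{\mathrm{qc}}(X)$ whose cohomology vanishes in that interval \cite[Tag 09M4]{St}. This gives (a) for large $b$.
\item The $t$-structure generated by $U$ is at finite distance from the standard one \cite[Theorem 3.2]{Ne3}. Its coaisle consists of the objects $Y$ with $\Hom(U,Y[i])=0$ for all $i<0$. This gives (b) for large $b$.
\end{itemize}

2. The category $\Inj\cA$ has products, so convergence follows from Proposition \ref{pstup}. Put $h=\Hom_{D(\cA)}(U,-)$. For every complex $X$ and every injective object $E$ we have
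\begin{equation}\label{ecoh}
\Hom_{K(\cA)}(X,E[j])=\Hom_{\cA}(H^{-j}(X),E).
\end{equation}
So (D2) follows from condition (b).

To prove (D1), we first show that the natural map $\Hom_{K(\cA)}(U,X)\to h(X)$ is bijective for every complex of injectives $X$. Consider the triangle of stupid truncations
$$\sigma_{\ge -m}X\to X\to\sigma_{<-m}X\to(\sigma_{\ge -m}X)[1].$$
For large $m$, there are no non-zero morphisms from $U$ to $\sigma_{<-m}X$ or to $(\sigma_{<-m}X)[-1]$. This holds in $K(\cA)$ because $U$ is bounded, and in $D(\cA)$ by condition (a). So we may replace $X$ by $\sigma_{\ge -m}X$. This is a bounded below complex of injectives, for which the claim is standard. It follows that $h$ respects products in $K(\Inj\cA)$.

Next, every complex over $\cA$ has a K-injective resolution with injective terms \cite[Tag 079P]{St}. These resolutions give a fully faithful right adjoint to the functor $K(\Inj\cA)\to D(\cA)$. So this functor respects all existing coproducts. Since $U$ is compact, $h$ respects them as well.

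Thus, for a null sequence $(X_n)$, the natural inclusion $\bigoplus h(X_n)\to\prod h(X_n)$ is bijective. Hence almost all $h(X_n)$ vanish.

3. The category $\Proj R$ has coproducts, so Proposition \ref{pstup} applies to its opposite. Take $h=H^0=\Hom_{K(\Proj R)}(R,-)$ and $b=0$.

A sequence is null in $K(\Proj R)\op$ when its termwise direct sum is also its product in $K(\Proj R)$. The functor $H^0$ respects termwise direct sums. Being representable, it also respects products. So $\bigoplus H^0(X_n)\to\prod H^0(X_n)$ is bijective, and (D1) follows.

Translated back to $K(\Proj R)$, condition (D2) reads as follows: if $H^j(X)=0$ for all $j>0$, then $P[-j]\perp X$ for all $j>0$ and all projective $P$. This is clear.
\end{proof}

\subsection{The main theorem}\label{smain}

\begin{theo}\label{tmain}
Let $\cA$ and $\cB$ be admissible Grothendieck categories, and let $R$ and $S$ be arbitrary rings. Let $F$ be an exact equivalence of one of the two forms
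$$K(\Inj\cA)\to K(\Inj\cB)\qquad\text{or}\qquad K(\Proj R)\to K(\Proj S).$$

1. The functor $F$ is weight-bounded for the stupid weight structures. In particular, it restricts to equivalences between the subcategories $K^b$, $K^+$ and $K^-$.

2. There is $a\ge 0$ such that $H^m(F(X))=0$ whenever $H^i(X)=0$ for all $i$ with $|i-m|\le a$.

3. The functor $F$ restricts to an equivalence between the categories of acyclic complexes, and to an equivalence between the categories of totally acyclic complexes.

4. The functor $F$ descends to an exact equivalence $D(\cA)\to D(\cB)$, respectively $D(R)\to D(S)$.
\end{theo}

\begin{proof}
Let $G$ be a quasi-inverse of $F$.

1. In the injective case, Proposition \ref{pdet}(2) and Corollary \ref{cuniq}(2) show that $F$ and $G$ are weight-bounded. In the projective case, apply Proposition \ref{pdet}(3) and Corollary \ref{cuniq}(2) to the opposite functors; weight-boundedness is a self-dual notion.

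The subcategories $K^+$ and $K^-$ are the unions of the classes $K_{w\le n}$ and $K_{w\ge n}$, respectively. The categories of injectives and of projectives are idempotent complete. So Proposition \ref{pbasic}(2,4) shows that $K^b$ is the union of the classes $K_{[m,n]}$. Hence $F$ and $G$ respect all three subcategories.

2. Consider the injective case, and let $a$ be a weight bound for $G$. For $E\in\Inj\cB$, the object $G(E)$ lies in the extension-closure of the objects $E'[l]$ with $E'\in\Inj\cA$ and $|l|\le a$; see Proposition \ref{pbasic}(2).

Suppose that $H^i(X)=0$ for $|i-m|\le a$. Then \eqref{ecoh} gives $X\perp G(E)[-m]$, and so $F(X)\perp E[-m]$. By \eqref{ecoh} again, $H^m(F(X))$ has no non-zero morphisms to injective objects. Hence it vanishes.

The projective case is dual, with $\Hom(P[-m],X)=\Hom_R(P,H^m(X))$ in place of \eqref{ecoh}.

3. Part 2, applied to $F$ and to $G$, gives the statement on acyclic complexes. A complex $X$ of injectives, or of projectives, is totally acyclic if and only if $X\perp K^b$ and $K^b\perp X$. So the second statement follows from part 1.

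4. As noted in the proof of Proposition \ref{pdet}(2), the functor $K(\Inj\cA)\to D(\cA)$ has a fully faithful right adjoint. It is therefore the Verdier localization by its kernel, which consists of the acyclic complexes. Dually, K-projective resolutions identify $D(R)$ with the quotient of $K(\Proj R)$ by the acyclic complexes. Now apply part 3.
\end{proof}

\begin{coro}\label{cmor}
Let $R$ and $S$ be rings such that $K(\Inj R)\simeq K(\Inj S)$ or $K(\Proj R)\simeq K(\Proj S)$ as triangulated categories.

1. The rings $R$ and $S$ are derived equivalent. In the projective case, the equivalence sends $R$ to a tilting complex of $S$-modules.

2. If $R$ and $S$ are commutative, then $R\cong S$.
\end{coro}

\begin{proof}
1. The first statement follows from Theorem \ref{tmain}(4) and Proposition \ref{pdet}(1).

In the projective case, the image of $R$ is homotopy equivalent to a bounded complex of projectives, by Theorem \ref{tmain}(1). In $D(S)$ it is the image of $R$ under an equivalence. So it is a compact generator with no self-extensions in non-zero degrees; that is, it is a tilting complex.

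2. Derived equivalent rings have isomorphic centres \cite[Proposition 9.2]{Ri1}.
\end{proof}

\begin{coro}
Let $X$ and $Y$ be quasi-compact schemes with affine diagonal. Every exact equivalence $K(\Inj\Qcoh X)\simeq K(\Inj\Qcoh Y)$ induces an equivalence $D_{\mathrm{qc}}(X)\simeq D_{\mathrm{qc}}(Y)$, and hence an equivalence between the categories of perfect complexes.
\end{coro}

\begin{proof}
Combine Theorem \ref{tmain}(4) with Proposition \ref{pdet}(1), and recall that the perfect complexes are the compact objects of $D_{\mathrm{qc}}$ \cite{BV}.
\end{proof}

\subsection{Examples and comments}\label{scomm}

\begin{rema}\label{rsharp}
1. Detectability cannot be dropped from Corollary \ref{cuniq}. Let $\cA$ be the product of countably many copies of the category of vector spaces over a field $k$. The stupid weight structure on $K(\Inj\cA)$ is convergent by Proposition \ref{pstup}. However, the autoequivalence $(X_n)_n\mapsto(X_n[n])_n$ is not weight-bounded.

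2. Without admissibility, even Theorem \ref{tmain}(3) fails. Let $\cA$ and $\cB$ be the categories of $\mathbb{Z}$-graded modules over $k[x]/(x^2)$ and over $k[y]$. Koszul duality gives an equivalence $K(\Inj\cA)\simeq K(\Inj\cB)$; cf.\ \cite{Kr1}. The first category contains non-contractible acyclic complexes. The second does not, since $\cB$ is hereditary.

Both $\cA$ and $\cB$ are module categories over rings with infinitely many objects. So it is essential in Definition \ref{dadm} that a single complex $U$ suffices.
\end{rema}

\begin{rema}
1. For a ring, the homotopy category of totally acyclic complexes of projectives (resp.\ injectives) is the stable category of Gorenstein projective (resp.\ injective) modules. By Theorem \ref{tmain}(3), this stable category is determined by the triangulated category $K(\Proj R)$ (resp.\ $K(\Inj R)$).

2. We have not treated the converse problem of lifting a derived equivalence to the homotopy categories; for coherent rings and projective modules see \cite{AHV}. We also do not claim that the equivalences in Theorem \ref{tmain} are given by complexes of bimodules.
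\end{rema}

\end{document}
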